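\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Mean Field Limit by Adding One Particle]{The Mean Field Limit of Uniformized Systems by the Addition of One Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Belavkin and Maslov that the Vlasov and Hartree equations are the limits of their linear uniformizations. The uniformized equation on an arbitrary Hamiltonian algebra is obtained by one differentiation. The convergence of the solutions in Hilbert space is obtained by comparing the states of $n$ and $n+1$ particles, for which permutation symmetry gives a closed Gronwall inequality. Interactions of all orders and the Coulomb potential are treated by the same argument. For an indefinite metric it is shown that the series defining the uniformized solution can diverge, and the limit is proved for its truncated expansion.
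\end{abstract}

\maketitle

\section{Introduction}

The approximation of large linear systems of particles by nonlinear kinetic equations continues to attract new methods of proof. Belavkin and Maslov \cite{BM} formulated it in a very general way. To a Hamiltonian functional on the states of an abstract algebra they assign a sequence of linear $n$-particle systems with coupling constant $\eps$, called its uniformization. Their main theorem says that the nonlinear system is recovered as $\eps\to0$, and it has two parts. The linear equations form one pseudodifferential equation, whose limit is the Vlasov equation \cite[Proposition 3]{BM}. A certain series built from the linear propagators, the $\eps$-solution, tends to the solution of the Hartree equation \cite[Proposition 4]{BM}. The first part is derived there by a symbolic calculation, and the second by a formal argument without estimates.

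Rigorous derivations of the Hartree equation use fluctuations about coherent states \cite{Hepp,MS,RS}, hierarchies and Wick expansions \cite{Spohn,FGS,AN}, or, recently, relative entropy \cite{GLW}. The simplest one known to us is the counting method of Pickl \cite{Pickl,KP}. It differentiates the proportion of particles outside the Hartree state, splits the derivative into several terms, and estimates the hardest of them with fractional powers of a counting operator. This proportion is insensitive to phases. It therefore does not by itself determine the $\eps$-solution, which is a matrix element between different particle numbers.

We estimate instead the norm
\[
e_n=\|\Psi_{n+1}-\Psi_n\otimes u\|,
\]
where $\Psi_n$ is the state of $n$ particles and $u$ is the normalized Hartree solution. By Duhamel's formula, $e_n$ grows only through the fluctuations of the field acting on the added particle. But the added particle is within $e_n$ of the state $u$, so by symmetry all the other particles are close to $u$ too, and the fluctuations are bounded in terms of $e_n$ again. This closes the estimate. No hierarchy, Fock space, counting operator or derivative of a projection is needed. The phase is included, and all orders of interaction are handled at once.

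For pair interactions in Hilbert space the limit itself is known \cite{Hepp,RS}; what we offer is the proof. The projections in Lemma \ref{L} and the way they are commuted are borrowed from \cite{Pickl,KP}. The norm $e_n$ is a fixed-$n$ relative of the number of fluctuations studied in \cite{RS}. The comparison is in the spirit of the cavity method of statistical physics and of the classical coupling method \cite{Szn}, and the motion of an added system in a mean field reservoir is studied in \cite{FM}. We have not found the closed inequality for $e_n$ in the literature.

Section 2 proves the first part of the theorem for every Hamiltonian algebra. Section 3 proves the second part in Hilbert space. It then turns to indefinite metrics, where the literal statement is false, and gives a correct version, which is proved in the Appendix. No result of \cite{BM} is used.

\section{Uniformization of the Abstract Vlasov Equation}

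\subsection{ \ }

Let $\cA$ be a complex algebra with unit $I$, product $H\cdot A$, and an antisymmetric bilinear bracket with $\{H,I\}=0$. The product need not be commutative or associative. Let $\cL$ be a complex space of states in separating duality with $\cA$, on which the transposed operations are defined:
\[
\langle\rho\cdot A,H\rangle=\langle\rho,H\cdot A\rangle,\qquad
\langle\{\rho,H\},A\rangle=\langle\rho,\{H,A\}\rangle .
\]
The space $\cA^{(n)}$ of symmetric tensors is spanned by the powers $B^{\otimes n}$. One may also take any completion of it in which the brackets and the full and partial contractions with states are separately continuous, and whose elements are separated by the $\rho^{\otimes n}$. As in \cite{BM}, the bracket of tensors is
\begin{equation}\label{br}
\Big\{\bigotimes_i H_i,\bigotimes_i A_i\Big\}
=\sum_j (H_1\cdot A_1)\otimes\dots\otimes\{H_j,A_j\}\otimes\dots\otimes(H_n\cdot A_n).
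\end{equation}

A Hamiltonian functional and its derivative are given by
\begin{gather*}
\gamma(t,\rho)=\sum_{m\ge1}\frac1{m!}\langle\rho^{\otimes m},W^{(m)}(t)\rangle,\qquad W^{(m)}(t)\in\cA^{(m)},\\
H(t,\rho)=\delta\gamma(t,\rho)=\sum_{m\ge0}\frac1{m!}\langle\rho^{\otimes m},W^{(m+1)}(t)\rangle\in\cA .
\end{gather*}
The Vlasov equation is $\dot\rho=\{\rho,H(t,\rho)\}$. We often omit $t$. We write $[n]=\{1,\dots,n\}$, and $W_S$ for $W^{(|S|)}$ placed in the factors $S$.

\begin{definition}[\cite{BM}]
The $\eps$-uniformization of $\gamma$ is the sequence
\begin{equation}\label{Hn}
H^{(n)}=\sum_{\emptyset\ne S\subset[n]}\eps^{|S|-1}W_S .
\end{equation}
The representing functional $\alpha$ of a sequence $A^{(n)}\in\cA^{(n)}$ is defined by
\begin{equation}\label{rep}
\ee^{\langle\rho,I\rangle/\eps}\alpha(\rho)=\sum_{n\ge0}\frac{\langle\rho^{\otimes n},A^{(n)}\rangle}{n!\,\eps^{n-1}} .
\end{equation}
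\end{definition}

In this section identities between functionals are understood degree by degree in $\rho$. All sums are then finite, and polynomial and entire $\gamma$ are covered alike. The functional $\alpha$ determines the sequence. By multiplication of series, $H^{(n)}$ is represented by $\gamma$, and $\eps^{-1}(I+\eps A)^{\otimes n}$ by $\ee^{\langle\rho,A\rangle}$.

\subsection{ \ }

\begin{proposition}\label{P1}
The equations $\dot A^{(n)}=\{H^{(n)},A^{(n)}\}$, $n\ge0$, are equivalent to the equation $\dot\alpha=G_\eps\alpha$, where
\begin{equation}\label{G}
G_\eps\alpha=\sum_{k\ge1}\frac{\eps^{k-1}}{k!}\big\langle\rho^{\otimes k},\{\delta^{\otimes k}\gamma,\delta^{\otimes k}\alpha\}\big\rangle
\end{equation}
is the pseudodifferential operator with the symbol
\begin{equation}\label{sym}
\big\langle\{\rho,H(t,\rho\cdot(I+\eps A))\},A\big\rangle .
\end{equation}
Its limit as $\eps\to0$ is $G_0\alpha=\langle\{\rho,H(t,\rho)\},\delta\alpha\rangle$, the derivative of $\alpha$ along the Vlasov equation.
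\end{proposition}

\begin{proof}
Put $B=I+\eps A$ and define $\sigma\in\cL$ by $\langle\sigma,H\rangle=\langle\rho,\{H,A\}\rangle$. Then $\langle\sigma,I\rangle=0$. Formula \eqref{br} is the Leibniz rule:
\begin{equation}\label{leib}
\big\langle\rho^{\otimes n},\{H^{(n)},\eps^{-1}B^{\otimes n}\}\big\rangle
=\frac{d}{d\tau}\Big|_{\tau=0}\big\langle(\rho\cdot B+\tau\sigma)^{\otimes n},H^{(n)}\big\rangle .
\end{equation}
Sum this with the weights of \eqref{rep}. Since $\gamma$ represents $H^{(n)}$, the result is
\[
\frac{d}{d\tau}\Big|_{\tau=0}\ee^{\langle\rho\cdot B+\tau\sigma,I\rangle/\eps}\gamma(\rho\cdot B+\tau\sigma)
=\ee^{\langle\rho,I\rangle/\eps}\,\ee^{\langle\rho,A\rangle}\langle\sigma,H(\rho\cdot B)\rangle .
\]
Thus for $\alpha=\ee^{\langle\rho,A\rangle}$ the sequence of brackets is represented by $\alpha$ times \eqref{sym}. This is $G_\eps\alpha$, by Taylor's formula for $H(\rho+\eps\rho\cdot A)$ and the following consequence of \eqref{br}:
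\[
\langle\rho^{\otimes k},\{X,A^{\otimes k}\}\rangle=k\langle(\rho\cdot A)^{\otimes(k-1)}\otimes\sigma,X\rangle,\qquad X\in\cA^{(k)} .
\]

The general case follows by linearity and continuity. Indeed, the terms of degree at most $j$ on either side involve only $A^{(0)},\dots,A^{(j)}$. The strings $(B^{\otimes n})_{n\le j}$ span a dense subspace of $\bigoplus_{n\le j}\cA^{(n)}$, as one sees by replacing $B$ with $\lambda B$ and separating the powers of $\lambda$. Finally, in each degree \eqref{G} is a polynomial in $\eps$ whose constant term is the term $k=1$.
\end{proof}

For an operator algebra with the symmetrized product, \eqref{br} differs from the commutator bracket $\ii[\cdot,\cdot]$ when $n\ge3$. The commutator is treated in the same way. The right side of \eqref{leib} becomes $\ii\eps^{-1}\langle(B\rho)^{\otimes n}-(\rho B)^{\otimes n},H^{(n)}\rangle$, and summation gives the symbol
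\[
\ii\eps^{-1}\big(\gamma(\rho+\eps A\rho)-\gamma(\rho+\eps\rho A)\big).
\]
It has the same limit $\langle\rho,\ii[H(\rho),A]\rangle$. Neither calculation uses positivity.

\section{Convergence of the Uniformized Solutions}

\subsection{ \ }

Let $\cH$ be a Hilbert space, and let the $W^{(m)}(t)$ be self-adjoint operators in $\cH^{\otimes m}$ commuting with permutations. We write $\psi^*$ for contraction with $\psi$. In an expression such as $\psi^{*\otimes m}X\psi^{\otimes(m+1)}$ the last factor is left uncontracted. The Hartree equation on an interval $[0,T]$ is
\begin{equation}\label{har}
\ii\dot\psi=H(t,\psi\psi^*)\psi=\sum_{m\ge0}\frac1{m!}\psi^{*\otimes m}W^{(m+1)}(t)\psi^{\otimes(m+1)},\qquad\psi(0)=\varphi .
\end{equation}
Let $U^{(n)}(t,s)$ be the propagator of \eqref{Hn}, and put $V^{(n+1)}=(U^{(n)}\otimes I)^{-1}U^{(n+1)}$.

\begin{definition}[\cite{BM}]
The $\eps$-solution of \eqref{har} is
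\begin{equation}\label{sol}
\psi_\eps(t)=\ee^{-\varphi^*\varphi/\eps}\sum_{n\ge0}\frac1{n!\,\eps^n}\varphi^{*\otimes n}V^{(n+1)}(t,0)\varphi^{\otimes(n+1)} .
\end{equation}
\end{definition}

The weight $\eps^{-n}$ is misprinted as $\eps^{n-1}$ in the arXiv version of \cite{BM}. It is fixed by the condition $\psi_\eps(0)=\varphi$.

We allow either of the following settings. The first is the abstract one, and the second contains the Coulomb example of \cite{BM}.

(a) The operator $W^{(1)}(t)$, possibly unbounded, generates a strongly continuous unitary propagator. For $m\ge1$ the operators $W^{(m+1)}(t)$ are strongly continuous in $t$, and $\|W^{(m+1)}(t)\|\le w_m$ with $\sum w_mr^m/m!$ entire. The vector $\varphi\in\cH$ is arbitrary. The equations are understood in the interaction picture, which changes none of the norms below, so we may take $W^{(1)}=0$. The right side of \eqref{har} is then Lipschitz on bounded sets and $\|\psi\|$ is conserved, so the solution exists on $[0,T]$.

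(b) $\cH=L^2(\mathbb R^3)$, $W^{(1)}=-\Delta$, $W^{(2)}=\omega(x_1-x_2)$ with a real even $\omega\in L^2+L^\infty$, and the other $W^{(m)}$ vanish. Here $\psi$ is any solution in $C([0,T];\mathsf H^2)\cap C^1([0,T];L^2)$, where $\mathsf H^2$ is the Sobolev space. By Kato's theorem \cite{Kato}, $H^{(n)}$ is self-adjoint on $\mathsf H^2(\mathbb R^{3n})$.

Discarding the trivial case $\varphi=0$, we put
\begin{gather*}
\nu=\|\varphi\|^2,\qquad u=\psi/\sqrt\nu,\qquad \Psi_n(t)=U^{(n)}(t,0)u(0)^{\otimes n},\\
e_n(t)=\|\Psi_{n+1}(t)-\Psi_n(t)\otimes u(t)\| .
\end{gather*}
The interaction will enter only through the operators
\[
K^{(m)}:\cH^{\otimes m}\to\cH^{\otimes m}\otimes\cH,\qquad K^{(m)}\chi=W^{(m+1)}(\chi\otimes u),\qquad m\ge1 .
\]
In (a) we have $\|K^{(m)}\|\le w_m$. In (b) we have $\|K^{(1)}\|\le\sup_x\|\omega(x-\cdot)u\|$, which is bounded on $[0,T]$ because $\mathsf H^2(\mathbb R^3)\subset L^\infty$. In that case we call this bound $w_1$ and set the other $w_m$ equal to zero.

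\begin{proposition}\label{P2}
There is a constant $C$, depending only on $T$, $\nu$ and the $w_m$, such that for $0\le t\le T$, $0<\eps\le1$ and all $n\ge0$
\begin{equation}\label{main}
e_n(t)\le C\big(\sqrt\eps+|\eps n-\nu|\big).
\end{equation}
Consequently $\|\psi_\eps(t)-\psi(t)\|\le C(\sqrt\nu+\nu)\sqrt\eps$.
\end{proposition}

\subsection{ \ }

The proof uses a law of large numbers. Let $p_j$ be the projection $uu^*$ in the $j$th factor, and let $q_j=1-p_j$. For $K:\cH^{\otimes m}\to\cH^{\otimes m}\otimes\cH$ and an $m$-element set $S\subset[n]$, let $K_S$ act on the factors $S$ and put the new factor in position $n+1$. Write $\mathsf E$ for the average over all such $S$.

\begin{lemma}\label{L}
Let $K$ be bounded, $1\le m\le n$, and $k=u^{*\otimes m}Ku^{\otimes m}\in\cH$. If a unit vector $\Psi\in\cH^{\otimes n}$ satisfies $\|q_j\Psi\|\le\eta$ for all $j$, then
\[
\|\mathsf E K_S\Psi-\Psi\otimes k\|\le m\|K\|\big(3\eta+n^{-1/2}\big).
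\]
\end{lemma}

\begin{proof}
Put $p_S=\prod_{j\in S}p_j$ and $q_S=1-p_S$, so that $\|q_S\Psi\|\le m\eta$. Since $p_SK_Sp_S\Psi=(p_S\Psi)\otimes k$,
\[
K_S\Psi-\Psi\otimes k=K_Sq_S\Psi-(q_S\Psi)\otimes k+\xi_S,\qquad \xi_S=q_SK_Sp_S\Psi .
\]
Each of the first two terms has norm at most $m\eta\|K\|$. If $S$ and $S'$ are disjoint, then $q_{S'}$ commutes with $q_SK_Sp_S$, and so
\[
|\xi_S^*\xi_{S'}|=|(q_{S'}\xi_S)^*(q_S\xi_{S'})|\le(m\eta\|K\|)^2 .
\]
The proportion of intersecting pairs $S,S'$ is at most $m^2/n$, and for them $|\xi_S^*\xi_{S'}|\le\|K\|^2$. Hence $\|\mathsf E\xi_S\|^2\le m^2\|K\|^2(\eta^2+1/n)$.
\end{proof}

\subsection{ \ }

\begin{proof}[Proof of Proposition \ref{P2}]
The projection $q_{n+1}$ annihilates $\Psi_n\otimes u$, so $\|q_{n+1}\Psi_{n+1}\|\le e_n$. Since $\Psi_{n+1}$ is symmetric, for every $j\le n$
\begin{equation}\label{key}
\|q_j\Psi_n\|=\|q_j(\Psi_n\otimes u)\|\le\|q_j\Psi_{n+1}\|+e_n\le2e_n .
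\end{equation}

In both settings $\Psi_n\otimes u$ is continuously differentiable and lies in the domain of $H^{(n+1)}$. By \eqref{Hn}, $H^{(n+1)}-H^{(n)}\otimes I=\sum_{S\subset[n]}\eps^{|S|}W_{S\cup\{n+1\}}$. Together with \eqref{har} this gives
\begin{gather*}
D:=(H^{(n+1)}-\ii\partial_t)(\Psi_n\otimes u)
=\sum_{m\ge1}\frac1{m!}\Big(c_m\,\mathsf EK^{(m)}_S\Psi_n-\nu^m\,\Psi_n\otimes k_m\Big),\\
k_m=u^{*\otimes m}K^{(m)}u^{\otimes m},\qquad
c_m=m!\binom nm\eps^m=\prod_{j<m}(\eps n-\eps j)_+ .
\end{gather*}
Here $W^{(1)}$ has cancelled, and the averages with $m>n$ are absent. As $e_n(0)=0$ and the propagator is unitary, Duhamel's formula gives $e_n(t)\le\int_0^t\|D(s)\|\,ds$.

If $\eps n>2\nu$, then \eqref{main} follows from $e_n\le2\le2|\eps n-\nu|/\nu$. Otherwise put $\Lambda=2\nu+1$. The product formula for $c_m$ shows that
\[
c_m\le\Lambda^m,\qquad c_m\le\Lambda^m\sqrt{\eps n},\qquad
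|c_m-\nu^m|\le m^2\Lambda^m\big(|\eps n-\nu|+\eps\big).
\]
Lemma \ref{L}, with $\eta=2e_n$ from \eqref{key}, now yields
\[
\|D\|\le L\big(6e_n+2\sqrt\eps+|\eps n-\nu|\big),\qquad L=\sum_{m\ge1}\frac{m^2w_m\Lambda^m}{m!}<\infty .
\]
Gronwall's inequality proves \eqref{main} with $C=\ee^{6LT}+2/\nu$.

Finally, let $\pi_n=\ee^{-\nu/\eps}(\nu/\eps)^n/n!$ be the Poisson weights. By unitarity, \eqref{sol} reads $\psi_\eps=\sqrt\nu\sum\pi_n\Psi_n^*\Psi_{n+1}$, while $\psi=\sqrt\nu\sum\pi_n\Psi_n^*(\Psi_n\otimes u)$. Since $\sum\pi_n(\eps n-\nu)^2=\eps\nu$,
\[
\|\psi_\eps-\psi\|\le\sqrt\nu\sum_n\pi_ne_n\le C\sqrt\nu\,\big(\sqrt\eps+\sqrt{\eps\nu}\big).\qedhere
\]
\end{proof}

The same estimate gives the limit of the observables. Let $A$ be bounded, and let $\alpha_\eps(t,\rho)$ represent the sequence $U^{(n)}(t,0)^*(A_1+\dots+A_n)U^{(n)}(t,0)$, so that $\alpha_\eps(0,\rho)=\langle\rho,A\rangle$. By symmetry and the identity $\eps(n+1)\pi_{n+1}=\nu\pi_n$,
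\[
\alpha_\eps(t,\varphi\varphi^*)=\nu\sum_n\pi_n\Psi_{n+1}^*A_{n+1}\Psi_{n+1}.
\]
This differs from $\psi(t)^*A\psi(t)$ by at most $2\nu\|A\|\sum\pi_ne_n=O(\sqrt\eps)$. In setting (a), any positive trace class $\rho$ may be written as the partial trace of some $\varphi\varphi^*$ with $\varphi\in\cH\otimes\cH$, all operators acting on the first copy of $\cH$. The partial trace of $\psi\psi^*$ then solves the quantum Vlasov equation, and we obtain $\alpha_\eps(t,\rho)=\langle\rho(t),A\rangle+O(\sqrt\eps)$ for mixed states as well.

\subsection{ \ }

Now let $\psi^*\varphi$ denote the indefinite product obtained by inserting a self-adjoint unitary operator $J$ into the scalar product of $\cH$. Let the $W^{(m)}$ be self-adjoint for this product. Norms still refer to the Hilbert structure.

In this case the series \eqref{sol} need not converge. Take $\cH=\mathbb C^2$ and
\[
\psi^*\varphi=\bar\psi_1\varphi_2+\bar\psi_2\varphi_1,\qquad A=\operatorname{diag}(\ii,-\ii)=A^*,\qquad
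\gamma=\tfrac12\langle\rho,I\rangle^2\langle\rho,A\rangle .
\]
For $\varphi=(1,1)$ the Hartree solution is $(\ee^{2t},\ee^{-2t})$. On the other hand, $H^{(n)}=\eps^2\binom{n-1}2\sum_jA_j$, so the first component of the $n$th term of the sum in \eqref{sol} is
\[
\frac{\big(2\cosh(\eps^2(n-1)t)\big)^n}{n!\,\eps^n}\,\ee^{\eps^2n(n-1)t/2}.
\]
This tends to infinity with $n$ for all $t,\eps>0$. (A different failure of the mean field limit for non-Hermitian Hamiltonians is found in \cite{GRD}.)

The $\eps$-solution must therefore be read as a formal series $\sum_m\psi_{\eps,m}(t)$, where $\psi_{\eps,m}$ collects the terms of \eqref{sol} of degree $m$ in $\varphi^*$ and $m+1$ in $\varphi$. With this reading the theorem remains true.

\begin{proposition}\label{P3}
Let the $W^{(m+1)}(s)$, $m\ge0$, be strongly continuous on $[0,t]$, with $\|W^{(m+1)}(s)\|\le w_m$ and $g(r)=\sum_{m\ge0}w_mr^m/m!$ entire. Then every $\psi_{\eps,m}(t)$ has a limit $\psi_{0,m}(t)$ as $\eps\to0$. If the equation $\dot z=z\,g(z^2+1)$ has a solution on $[0,t]$ with $z(0)>\|\varphi\|$, then the Hartree solution exists on $[0,t]$ and
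\[
\lim_{\eps\to0}\sum_{m\le1/\eps}\psi_{\eps,m}(t)=\sum_{m\ge0}\psi_{0,m}(t)=\psi(t).
\]
\end{proposition}

The condition on $z$ holds for every $\varphi$ when $t$ is small, and for every $t$ when $\varphi$ is small. Thus at all times the limiting series is the Taylor series of the Hartree flow. An unbounded $W^{(1)}$ with a bounded strongly continuous propagator preserving the indefinite product is again removed by the interaction picture.

\section{Appendix}

We prove Proposition \ref{P3}. The tools are standard: inversion over subsets, as in \cite{KK}, and a majorant for the resulting Wick expansion, comparable to the estimates of \cite{FGS,AN}.

Fix $t$ and give the added particle the label $0$. For a finite set $R$ of other labels, let $V_R(s)$ be $V^{(|R|+1)}(t,s)$ acting on $R\cup\{0\}$. Define $Y_R(s)$ recursively by
\[
V_R=\sum_{Q\subset R}\eps^{|Q|}Y_Q .
\]
Each $Y_R$ is a copy of an operator $Y^{(m)}$, $m=|R|$, and multiplication of the series in \eqref{sol} gives
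\[
\psi_{\eps,m}(t)=\frac1{m!}\varphi^{*\otimes m}Y^{(m)}(0)\varphi^{\otimes(m+1)} .
\]
We have $\partial_sV^{(n+1)}=\ii\big(V^{(n+1)}H^{(n+1)}-(H^{(n)}\otimes I)V^{(n+1)}\big)$. Insert \eqref{Hn} and group the terms according to $Q\cup S$. Since $Y_Q$ commutes with $W_S$ when $Q\cap S=\emptyset$, we find
\begin{equation}\label{Y}
\partial_sY_R=\ii\sum_{Q\cup S=R}\eps^{|Q\cap S|}Y_QW_{S\cup\{0\}}
+\ii\sum_{\substack{Q\cup S=R\\ Q\cap S\ne\emptyset}}\eps^{|Q\cap S|-1}[Y_Q,W_S],
\end{equation}
with $Y_\emptyset(t)=I$ and $Y_R(t)=0$ for $R\neq\emptyset$. For $|R|\le m$ this is a closed linear system with bounded coefficients that are polynomials in $\eps$. Its solution is therefore norm continuous in $\eps$ up to $\eps=0$, which proves the first assertion.

Put $y_m=\|Y^{(m)}\|/m!$. In \eqref{Y} there are $\binom{m+l}m\binom mk$ pairs with $|Q|=m$, $|Q\cap S|=k$ and $|S\setminus Q|=l$. When $\eps m\le1$ we have $\binom mk\eps^k\le1/k!$ and, for $k\ge1$, $\binom mk\eps^{k-1}\le m/(k-1)!$. Hence for $j\le1/\eps$ and almost every $s$
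\begin{equation}\label{maj}
|\dot y_j|\le\sum_{m+l=j}(2m+1)y_m\sum_{k\ge0}\frac{w_{k+l}}{k!\,l!},
\end{equation}
and the right side also bounds $\|\partial_sY^{(j)}\|/j!$. Multiply by $z^{2j+1}$ and sum. Since $\sum_{k,l}w_{k+l}z^{2l}/(k!\,l!)=g(z^2+1)=\dot z/z$, the function $\sum_{m\le1/\eps}y_mz^{2m+1}$ is nondecreasing in $s$. Its value at $s=t$ is $z(t)$, so
\begin{equation}\label{bd}
y_m(s)z(s)^{2m+1}\le z(t),\qquad m\le1/\eps .
\end{equation}
At $\eps=0$ this holds for all $m$, by continuity. With $\theta=\|\varphi\|/z(0)<1$ we get $\|\psi_{\eps,m}(t)\|\le z(t)\theta^{2m+1}$ for $m\le1/\eps$. Dominated convergence gives the first equality of the proposition.

It remains to identify the sum at $\eps=0$. The operator $H=H(s,\psi\psi^*)$ has norm at most $g(\|\psi\|^2)$. By comparison, the Hartree solution exists on $[0,t]$ and satisfies $\|\psi(s)\|\le\theta z(s)$. By \eqref{maj} and \eqref{bd}, the series
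\[
f(s)=\sum_{m\ge0}\frac1{m!}\psi(s)^{*\otimes m}Y^{(m)}(s)\psi(s)^{\otimes(m+1)}
\]
may be differentiated term by term and rearranged. At $\eps=0$ the first sum in \eqref{Y} contains only disjoint $Q,S$, and the second only pairs with one common element. Contract the factors $S\setminus Q$ with $\psi$ and sum over their number. This turns $W$ into $H$, acting on the particle $0$ in the first sum and on the common particle in the second. So the derivatives of the $Y^{(m)}$ contribute
\[
\sum_{m\ge0}\frac{\ii}{m!}\psi^{*\otimes m}\Big(Y^{(m)}H_0+\sum_{j=1}^m[Y^{(m)},H_j]\Big)\psi^{\otimes(m+1)}
\]
to $\dot f$. The derivatives $\dot\psi=-\ii H\psi$ and $\dot\psi^*=\ii\psi^*H$ contribute the same expression with the opposite sign. Therefore $\sum_m\psi_{0,m}(t)=f(0)=f(t)=\psi(t)$. \qed

\end{document}
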